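\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{FRtheorem}{Approximation Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Rigid Embeddings of Analytic Subvarieties of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32M17}
\begin{abstract}
We give a short proof of the theorem of Derksen, Kutzschebauch and
Winkelmann on analytic subvarieties of $\C^n$ with non-extendible
automorphisms. The proof also shows that their restriction to a locally
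compact family of selfmaps is superfluous.
\end{abstract}
\maketitle

\section{Introduction}
A linear subspace of $\C^n$ is preserved by a great many automorphisms.
Derksen, Kutzschebauch and Winkelmann discovered that the symmetries of an
analytic subvariety can be destroyed by embedding it differently.
Call a holomorphic map $F:\C^n\to\C^n$ \emph{entire}, and call it
\emph{nondegenerate} if its Jacobian determinant $JF$ is not identically
zero. Subvarieties are closed, and embeddings are proper and holomorphic.
The main result of \cite{DKW} (Theorem~4 in the arXiv version, whose
numbering we use) is as follows.

\begin{theorem}\label{dkw}
Let $X\subsetneq\C^n$ be an analytic subvariety with infinitely many points.
Let $T$ be a second countable locally compact space and
$\alpha:T\times X\to X$ a continuous map which is holomorphic on $X$ for each
fixed $t\in T$. Then $X$ has an embedding $\varphi:X\to\C^n$ for which the
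identity is the only nondegenerate entire map $F$ that can satisfy both
\begin{enumerate}
\item $F^{-1}(\C^n\setminus\varphi(X))=\C^n\setminus\varphi(X)$, and
\item $\varphi^{-1}\circ F\circ\varphi=\alpha(t,\cdot)$ for some $t\in T$.
\end{enumerate}
\end{theorem}

The proof in \cite{DKW} is an induction with ten simultaneous conditions.
It leads $X$ through prescribed points so as to force $F$ to be affine.
It then excludes affine maps by controlling, with jet interpolation and
transversality, the points at which $\varphi(X)$ osculates its tangent space.
The same scheme underlies the later work of Kutzschebauch and Lodin \cite{KL}
on inequivalent embeddings. Two questions suggest themselves:
\begin{enumerate}
\item Is the family $\alpha$ needed?
\item Is the control of osculation needed?
\end{enumerate}
Neither is, and the proof becomes much shorter without them. We prove:

\begin{theorem}\label{main}
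Every analytic subvariety $X\subsetneq\C^n$ with infinitely many points has
an embedding $\varphi:X\to\C^n$, with image $Y$, such that the only
nondegenerate entire map $F$ with $F^{-1}(Y)=Y$ is the identity.
\end{theorem}

The argument rests on two observations. First, to rule out a map $F$ it is
enough to find a compact set $C$ and an open set $U\subset F(C)$ such that $Y$
misses $C$ and meets $U$. Since a subvariety is nowhere dense, $C$ can be
chosen off the part of $Y$ already constructed. What $F$ does on $Y$ is then
irrelevant, so $\alpha$ disappears. Second, we measure growth with a simplex
that has no linear symmetries, instead of a ball. The estimate which makes $F$
affine, applied to $F$ and to $F^{-1}$, then gives $F=\id$. No jets and no
exact interpolation are required.

Several ingredients come from earlier work. For discrete $X$ the theorem is
due to Rosay and Rudin \cite{RR}; see \cite{W} for discrete sets in Stein
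manifolds. Our Lemma~\ref{trap} is a variant of their normal family argument
\cite[Lemma~4.3]{RR}. Lemma~\ref{borel} uses the device behind Borel's growth
lemma \cite{B}, in place of the descending induction in \cite{DKW}. The method
of bending a subvariety by a sequence of automorphisms, including the idea of
Lemma~\ref{move}, is that of Forstneri\v c, Globevnik and Rosay \cite{FGR};
see also \cite{BF} and \cite{F1}. Apart from classical function theory, the
only result we quote without proof is the Anders\'en--Lempert approximation
theorem, on which \cite{DKW} also depends.

\section{Results}
Condition (1) of Theorem~\ref{dkw} says that
$F^{-1}(\varphi(X))=\varphi(X)$. Thus Theorem~\ref{main} contains
Theorem~\ref{dkw}, with one embedding serving for all families $\alpha$.
It also removes the assumption that $\Aut(X)$ is a Lie group from the
corollaries in \cite{DKW}.

\begin{corollary}\label{cor}
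Let $X$ and $Y$ be as in Theorem~\ref{main}. No automorphism of $\C^n$ other
than the identity preserves $Y$. In particular, no non-trivial automorphism of
$Y$ extends to an automorphism of $\C^n$. If $\dim X\le n-2$, then
$\Aut(\C^n\setminus Y)=\{\id\}$.
\end{corollary}
\begin{proof}
Only the last assertion needs an argument. In codimension at least two, an
automorphism of $\C^n\setminus Y$ and its inverse extend across $Y$. The
extensions are mutually inverse automorphisms of $\C^n$ which preserve $Y$.
\end{proof}

\begin{remark}
Question~1 of \cite{DKW} asks whether $\C^k$ embeds into $\C^n$ so that the
complement has trivial automorphism group. Corollary~\ref{cor} gives a
positive answer for $0<k\le n-2$. For $k=n-1$ it covers only those
automorphisms of the complement which extend to $\C^n$.
\end{remark}

\section{Proofs}
\subsection{Basic tools}
We use Rouch\'e's theorem in the following form (see \cite{Ch}). If $f,g$ are
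holomorphic maps into $\C^n$ defined near a closed ball $B\subset\C^n$, if
$w\in f(B)$, and if $|g-f|<|f-w|$ on $\partial B$, then $w\in g(B)$.
Applied to a small ball on which $f$ is injective, this gives:
\begin{itemize}
\item[(R)] If holomorphic maps $f_k$ converge to $f$ uniformly near a closed
ball $B$ with centre $z$, and $Jf(z)\ne0$, then a fixed neighbourhood of
$f(z)$ lies in $f_k(B)$ for all large $k$.
\end{itemize}

The theorem of Anders\'en and Lempert \cite{AL} is needed in the version of
Forstneri\v c and Rosay (\cite[Theorem~2.1]{FR}, or
\cite[Theorem~4.12.1]{F2}).

\begin{FRtheorem}
Let $n\ge2$, let $P\subset\C^n$ be compact, and let $\psi_t$, $0\le t\le1$, be
a smooth family of injective holomorphic maps from a neighbourhood of $P$ to
$\C^n$ with $\psi_0=\id$. If every $\psi_t(P)$ is polynomially convex, then
$\psi_1$ is a uniform limit on $P$ of automorphisms of $\C^n$.
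\end{FRtheorem}

Finally we recall a standard fact about hulls (compare \cite{FGR}).
\begin{itemize}
\item[(H)] If $K$ is compact and polynomially convex, and $L$ is a compact
subset of a subvariety $Z$, then the polynomial hull of $K\cup L$ lies in
$K\cup Z$.
\end{itemize}
Indeed, for $w\notin K\cup Z$ take a polynomial $g$ with
$g(w)=1>\max_K|g|$ and an entire function $h$ with $h(w)=1$ and $h|_Z=0$.
For large $N$ the function $hg^N$ separates $w$ from $K\cup L$. In particular,
the union of $K$ and a finite set is polynomially convex.

\begin{lemma}\label{move}
Let $n\ge2$, let $Z\subsetneq\C^n$ be an infinite subvariety and $L\subset Z$
a compact set. Let $K\subset\C^n$ be compact and convex, and let
$U_1,\dots,U_s$ be non-empty open sets disjoint from $K$. For every
$\epsilon>0$ there is $\Psi\in\Aut(\C^n)$ such that $\Psi(Z)$ meets each $U_i$
and
\[
|\Psi-\id|\le\epsilon\ \text{ on }L,\qquad
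|\Psi^{-1}-\id|\le\epsilon\ \text{ on }K.
\]
\end{lemma}
\begin{proof}
Choose distinct points $b_i\in U_i\setminus Z$. After decreasing $\epsilon$,
the closed $\epsilon$-neighbourhood $K'$ of $K$ contains none of them. As $K'$
is convex, (H) shows that they lie outside the polynomial hull $H$ of
$K'\cup L$. An infinite subvariety is unbounded, so we can also choose distinct
points $a_1,\dots,a_s\in Z\setminus H$.

By the maximum principle $\C^n\setminus H$ has no bounded component, so it is
connected. Hence there are smooth paths $\gamma_i$ from $a_i$ to $b_i$ in
$\C^n\setminus H$ with $\gamma_1(t),\dots,\gamma_s(t)$ distinct for each $t$.
Let $\psi_t$ be the identity near $H$ and the translation by
$\gamma_i(t)-a_i$ near $a_i$. The Approximation Theorem applies to
$P=H\cup\{a_1,\dots,a_s\}$. It yields $\Psi$ with $\Psi(a_i)\in U_i$ and
$|\Psi-\id|<\epsilon$ on $H$. For $w\in K$, Rouch\'e's theorem on the ball of
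radius $\epsilon$ about $w$ gives $|\Psi^{-1}(w)-w|\le\epsilon$.
\end{proof}

\subsection{Growth of entire maps}
From now on $n\ge1$ is arbitrary. Let $x_1,\dots,x_{2n}$ be the real
coordinates of $\C^n$, and define one more real linear form $x_0$ by
\begin{equation}\label{rel}
x_0+2x_1+3x_2+\dots+(2n+1)x_{2n}=0 .
\end{equation}
Up to a factor, this is the only linear relation among $x_0,\dots,x_{2n}$.
Put
\[
p(z)=\max_{0\le i\le 2n}x_i(z),\qquad K_r=\{p\le r\},\qquad D_r=\{p<r\}.
\]
The function $p$ is subadditive, positively homogeneous and positive off the
origin, hence comparable to the Euclidean norm. For $r>0$ the set $K_r$ is a
simplex with interior $D_r$, and its facets lie in the hyperplanes
$\{x_i=r\}$. For an entire map $F$ consider the continuous non-decreasing
function
\[
M_F(r)=\max_{K_r}\,p\circ F .
\]

\begin{definition}
An entire map $F$ is \emph{slow} if $M_F(j)\le j+1/j$ for infinitely many
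positive integers $j$.
\end{definition}

\begin{lemma}\label{slow}
A slow map is affine. If $F$ is an automorphism and both $F$ and $F^{-1}$ are
slow, then $F=\id$.
\end{lemma}
\begin{proof}
The first assertion follows from the Cauchy estimates. Write $F(z)=Az+b$. For
$z\in K_1$ and infinitely many $j$ we have
\[
j\,p(Az)\le p(F(jz))+p(-b)\le j+1/j+p(-b),
\]
so $A(K_1)\subset K_1$. If $F^{-1}$ is slow too, then $A(K_1)=K_1$. Thus $A$
permutes the facets of $K_1$, and therefore the forms $x_i$. This permutation
takes \eqref{rel} to a linear relation with the same sum of coefficients, that
is, to \eqref{rel} itself. The coefficients are distinct, so the permutation is
trivial and $A=\id$. Now $M_F(j)=j+p(b)$, and slowness gives $b=0$.
\end{proof}

The remaining nondegenerate maps fall into countably many families, each of
which has a compactness property.

\begin{definition}
For an integer $j\ge1$ let $\F_j$ be the set of entire maps $F$ such that
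$\max_{K_1}|JF|\ge1/j$ and, for some $r\in[1,j]$,
\begin{equation}\label{fam}
M_F(r)=j+1/j,\qquad M_F(r+2^{-j})\le j+2 .
\end{equation}
\end{definition}

\begin{lemma}\label{borel}
A nondegenerate entire map $F$ which is not slow belongs to some $\F_j$.
\end{lemma}
\begin{proof}
For all large $j$ we have $\max_{K_1}|JF|\ge 1/j$ and
$M_F(1)<j+1/j<M_F(j)$. Choose $r_j\in[1,j]$ with $M_F(r_j)=j+1/j$. Then
$r_j\to\infty$. Since $\sum2^{-j}$ converges, $r_{j+1}\ge r_j+2^{-j}$ for
infinitely many $j$. For these, $M_F(r_j+2^{-j})\le M_F(r_{j+1})\le j+2$.
\end{proof}

\subsection{Traps}
\begin{definition}
A \emph{trap of level $j$} is a pair $(C,\U)$, where $C\subset K_j$ is compact
and $\U$ is a finite non-empty family of non-empty open subsets of
$\C^n\setminus K_j$, such that for every $F\in\F_j$ the set $F(C)$ contains a
member of $\U$.
\end{definition}

\begin{lemma}\label{trap}
For every $j\ge1$ and every closed nowhere dense set $Z\subset\C^n$ there is a
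trap $(C,\U)$ of level $j$ with $C\cap Z=\emptyset$.
\end{lemma}
\begin{proof}
Let $U_1,U_2,\dots$ be non-empty open sets forming a basis for the topology of
$\C^n\setminus K_j$, and put $Q_k=\{z\in K_j:\dist(z,Z)\ge1/k\}$. We claim that
$(Q_k,\{U_1,\dots,U_k\})$ is a trap for some $k$.

Otherwise there are $F_k\in\F_j$ such that $F_k(Q_k)$ contains none of
$U_1,\dots,U_k$. Let $r_k\in[1,j]$ satisfy \eqref{fam} for $F_k$. Passing to a
subsequence, we may assume that $r_k\to r$ and, by Montel's theorem, that
$F_k\to f$ locally uniformly on $D_{r+2^{-j}}$. Then
\[
\max_{K_1}|Jf|\ge1/j,\qquad \max_{K_r}\,p\circ f=j+1/j .
\]
Hence the zero set of $Jf$ is nowhere dense, and the open set
$\{z\in D_r:p(f(z))>j\}$ is not empty. Pick a point $z$ in this set with
$z\notin Z$ and $Jf(z)\ne0$, and a closed ball $B\subset D_r\setminus Z$
centred at $z$. Since $f(z)\notin K_j$, (R) provides an index $i$ with
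$U_i\subset F_k(B)$ for all large $k$ in the subsequence. But $B\subset Q_k$
and $i\le k$ for large $k$, a contradiction.
\end{proof}

\subsection{Main construction}
\begin{proposition}\label{emb}
Let $X\subsetneq\C^n$ be an infinite subvariety. There are an embedding
$\varphi:X\to\C^n$ and traps $(C_j,\U_j)$ of all levels $j\ge1$ such that
$Y=\varphi(X)$ misses every $C_j$ and meets every member of every $\U_j$.
\end{proposition}
\begin{proof}
If $n=1$, then $X$ is discrete. Given finite sets $E_1,\dots,E_{j-1}$, take a
trap $(C_j,\U_j)$ with $C_j$ disjoint from them, and form $E_j$ by picking a
point in each member of $\U_j$. Since $E_k\cap K_j=\emptyset$ for $k\ge j$, the
set $Y=\bigcup E_j$ is infinite, closed and discrete, and it misses every
$C_j$. Any bijection $\varphi:X\to Y$ will do.

Let $n\ge2$. We construct automorphisms $\Phi_j$ of $\C^n$, with inverses
$G_j$, such that $\Phi_j(X)$ meets every member of $\U_{j-1}$. Start with
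$\Phi_1=\id$ and $\U_0=L_0=\emptyset$. Choose $\epsilon_0>0$ so small that
every entire map within $\epsilon_0$ of the identity on $K_1$ is nondegenerate.

Given $\Phi_j$, use Lemma~\ref{trap} to find a trap $(C_j,\U_j)$ of level $j$
with $C_j\cap\Phi_j(X)=\emptyset$. Then choose a compact set $L_j\subset X$
containing $L_{j-1}\cup(X\cap K_j)$, and a positive
$\epsilon_j<\epsilon_{j-1}/2$, such that
\begin{itemize}
\item[($a_j$)] $\dist(G_j(C_j),X)>2\epsilon_j$;
\item[($b_j$)] each member of $\U_{j-1}$ contains the closed ball of radius
$2\epsilon_j$ about some point of $\Phi_j(L_j)$.
\end{itemize}
Apply Lemma~\ref{move} to $\Phi_j(X)$, $\Phi_j(L_j)$, $K_j$ and $\U_j$, and put
$\Phi_{j+1}=\Psi\circ\Phi_j$, so that $G_{j+1}=G_j\circ\Psi^{-1}$. Then
$\Phi_{j+1}(X)$ meets every member of $\U_j$. If the $\epsilon$ in that lemma
is small enough, we also have
\begin{itemize}
\item[($c_j$)] $|\Phi_{j+1}-\Phi_j|\le\epsilon_j$ on $L_j$ and
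$|G_{j+1}-G_j|\le\epsilon_j$ on $K_j$.
\end{itemize}
This completes the induction.

By ($c_j$) the maps $G_j$ converge locally uniformly to an entire map $G$, and
the maps $\Phi_j|_X$ converge to a map $\varphi:X\to\C^n$, with
\begin{equation}\label{lim}
|G-G_j|\le2\epsilon_j\ \text{ on }K_j,\qquad
|\varphi-\Phi_j|\le2\epsilon_j\ \text{ on }L_j .
\end{equation}
From $G_j(\Phi_j(x))=x$ we get $G\circ\varphi=\id_X$.

The map $G$ is nondegenerate by the choice of $\epsilon_0$. So $JG=\lim JG_j$
has no zeros, by Hurwitz's theorem. Moreover $G$ is injective: if
$G(z)=G(z')$ with $z\ne z'$, then by (R) the images under $G_j$ of two disjoint
balls about $z$ and $z'$ would meet for large $j$. Thus $G$ maps $\C^n$
biholomorphically onto an open set containing $X$, and $\varphi=G^{-1}|_X$ is a
biholomorphism onto the closed subvariety $Y=G^{-1}(X)$. In other words,
$\varphi$ is an embedding.

By ($a_j$) and \eqref{lim} the set $G(C_j)$ misses $X$, so $C_j$ misses $Y$. By
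($b_{j+1}$) and \eqref{lim} the set $Y$ meets every member of $\U_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\varphi$ and $Y$ from Proposition~\ref{emb}, and let $F$ be a
nondegenerate entire map with $F^{-1}(Y)=Y$. Then $F(C_j)$ misses $Y$, so it
contains no member of $\U_j$. Hence $F$ belongs to no $\F_j$, and by
Lemma~\ref{borel} it is slow. By Lemma~\ref{slow} it is affine, and being
nondegenerate it is invertible. Its inverse satisfies the same hypotheses as
$F$, so it is slow as well. Lemma~\ref{slow} now gives $F=\id$.
\end{proof}

\end{document}
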